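\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{probx}[thmx]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pd}{\operatorname{proj.dim}}
\newcommand{\fd}{\operatorname{flat.dim}}
\newcommand{\gr}{\operatorname{grade}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title[Diagonal Auslander regular posets]
{Diagonal Auslander regularity for posets is not left-right symmetric}
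\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a poset with fifteen elements whose incidence algebra, over any
field, is right diagonal Auslander regular but not left diagonal. This settles a
problem of Kl\'asz, Kleinau, Marczinzik and Marquardt, which is the version for
posets of a question of Iyama. We also determine the grades in which this
asymmetry can occur and show that it persists for prime noetherian rings.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction, motivation and statement of the results}\label{s1}

\subsection{Auslander regular rings}\label{s1.1}

Let $\Lambda$ be a two-sided noetherian ring of finite global dimension and let
\begin{equation}\label{eq1}
0\to \Lambda\to E^0\to E^1\to\dots\to E^d\to 0
\end{equation}
be the minimal injective coresolution of the right regular module. One says that
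$\Lambda$ is {\em Auslander regular} if $\fd(E^i)\leq i$ for every $i$. For a
finite dimensional algebra, the flat dimension here is the same as the projective
dimension. A fundamental theorem of Auslander, see \cite[Theorem~3.7]{FGR},
asserts that this property does not depend on the choice of a side.

\subsection{The diagonal condition}\label{s1.2}

Following Iyama \cite{Iy2}, we call $\Lambda$ {\em right diagonal} if every
non-zero direct summand of $E^i$ has flat dimension exactly $i$, for every $i$.
In particular, such a ring is Auslander regular. We call $\Lambda$
{\em left diagonal} if $\Lambda^{\mathrm{op}}$ is right diagonal. Commutative
regular local rings are the basic examples.

Recall that the {\em grade} of a non-zero module $M$ is the least $i$ with
$\Ext^i_\Lambda(M,\Lambda)\neq 0$, and that $M$ is {\em perfect} if its grade
equals its projective dimension. A finite dimensional algebra is right diagonal
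if and only if it is Auslander regular and all its simple right modules are
perfect, see Subsection~\ref{s2.2}.

We transfer all this terminology from the incidence algebra $\Bbbk Y$ of a
finite poset $Y$ to the poset itself. Here $\Bbbk$ is an arbitrary field, fixed
throughout the paper.

\subsection{Motivation}\label{s1.3}

Iyama proved that, for artin algebras of global dimension at most two, the two
diagonal conditions are equivalent, see \cite[Theorem~3.4]{Iy2}. In
\cite[3.6.2]{Iy2} he asked whether they are equivalent in general. Kl\'asz,
Kleinau, Marczinzik and Marquardt \cite{KKMM} recently answered this in the
negative, by means of a quiver algebra with nine simple modules found in a
computer assisted search. A counterexample is also given by Wang, Huang and Liu
in \cite{WHL}.

For lattices the answer is positive. By a theorem of Iyama and Marczinzik
\cite{IM}, a finite lattice is Auslander regular if and only if it is
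distributive, and then it is diagonal on both sides. The case of arbitrary posets
is left open at the end of \cite{KKMM}:

\begin{probx}\label{probA}
Is every right diagonal finite poset left diagonal?
\end{probx}

\subsection{The main result}\label{s1.4}

We solve Problem~\ref{probA}, see Theorems~\ref{thm-right} and~\ref{thm-left}:

\begin{thmx}\label{thmB}
Over any field, the poset $X$ in Figure~\ref{fig1} is right diagonal, of global
dimension three, and is not left diagonal. Exactly one of its fifteen simple left
modules is not perfect. This module has grade one and projective dimension two.
\end{thmx}

By Iyama's theorem, the global dimension cannot be lowered. The proof uses only
Mayer-Vietoris sequences for filters and ideals in $X$, and it needs no computer.

\subsection{How much symmetry survives}\label{s1.5}

Next we locate the possible failures of the left diagonal condition, see
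Corollary~\ref{cor-range} and Theorem~\ref{thm-products}:

\begin{thmx}\label{thmC}
\hspace{2mm}

\begin{enumerate}[$($a$)$]
\item A right diagonal poset of global dimension $d$ with a non-perfect simple
left module of grade $g$ exists if and only if $1\leq g\leq d-2$.
\item Among right diagonal posets, the difference between the projective
dimension and the grade of a simple left module can be arbitrarily large, and the
proportion of perfect simple left modules can be arbitrarily small.
\end{enumerate}
\end{thmx}

In global dimension three, we show that the obstruction to symmetry is a single
integer, obtained by counting edges in the Hasse diagram, see
Theorem~\ref{thm-count}.

\subsection{Prime rings}\label{s1.6}

A prime artinian ring is simple, so finite dimensional counterexamples leave
Iyama's question open for prime rings. As $X$ is a poset, it defines an order in
a matrix algebra, and this gives the following, see Theorem~\ref{thm-order}:

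\begin{thmx}\label{thmD}
There is a tiled $\Bbbk[[t]]$-order in $\mathrm{Mat}_{15}(\Bbbk((t)))$, of global
dimension three, which is right diagonal and not left diagonal. In particular,
the diagonal condition is not left-right symmetric for prime noetherian rings.
\end{thmx}

\section{Diagonal algebras and incidence algebras}\label{s2}

\subsection{Perfect simple modules}\label{s2.1}

In this section, $\Lambda$ is a finite dimensional $\Bbbk$-algebra of finite
global dimension. Modules are finite dimensional, and they are right modules
unless we say otherwise. For $M\neq 0$, the number $\pd(M)$ is the largest $i$
with $\Ext^i_\Lambda(M,\Lambda)\neq 0$. Thus $M$ is perfect if and only if
$\Ext^\bullet_\Lambda(M,\Lambda)$ is concentrated in one degree.

For a simple module $S$, its injective envelope $I(S)$ is a summand of the term
$E^i$ of \eqref{eq1} if and only if $\Ext^i_\Lambda(S,\Lambda)\neq 0$. Hence the
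definition can be restated as follows.

\begin{lemma}\label{lem-def}
The algebra $\Lambda$ is right diagonal if and only if, for each simple module
$S$, we have $\Ext^i_\Lambda(S,\Lambda)=0$ for all $i\neq\pd(I(S))$. In this case
all simple modules are perfect.
\end{lemma}

\subsection{Auslander regular algebras}\label{s2.2}

In Sections~\ref{s4} and~\ref{s5} we will use the following known properties of
an Auslander regular algebra $\Lambda$.

\begin{enumerate}[(I)]
\item\label{F1} The algebra $\Lambda^{\mathrm{op}}$ is Auslander regular. For any
module $M$, every non-zero submodule of $\Ext^i_\Lambda(M,\Lambda)$ has grade at
least $i$. See \cite[Theorem~3.7]{FGR}.
\item\label{F2} The assignment
$S\mapsto\sigma(S):=\operatorname{soc}\Ext^{\gr(S)}_\Lambda(S,\Lambda)$ is a grade
preserving bijection from simple right modules to simple left modules, up to
isomorphism. See \cite{Iy1}.
\item\label{F3} For each simple module $S$, we have $\pd(I(S))=\gr(S)$.
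See \cite[Theorem~1.1]{KMT}.
\end{enumerate}

By Lemma~\ref{lem-def}, \ref{F1} and \ref{F3}, an Auslander regular algebra is
diagonal on a given side if and only if all simple modules on that side are
perfect.

\subsection{Incidence algebras}\label{s2.3}

Let $Y$ be a finite poset. The algebra $\Lambda=\Bbbk Y$ is spanned by the matrix
units $e_{xy}$ with $x\leq y$, and it has finite global dimension. A {\em filter}
is an upward closed subset of $Y$ and an {\em ideal} is a downward closed subset.
Both are allowed to be empty. We write
\begin{displaymath}
\up x=\{y\in Y: y\geq x\},\qquad \dn x=\{y\in Y: y\leq x\}.
\end{displaymath}

For a convex subset $Z\subset Y$, let $\Bbbk[Z]$ be the module with basis
$\{b_y:y\in Z\}$ in which $e_{yz}$ sends $b_y$ to $b_z$, if $z\in Z$, and to zero
otherwise. The indecomposable projective, the indecomposable injective and the
simple modules are, respectively,
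\begin{displaymath}
P_x=\Bbbk[\up x],\qquad I_x=\Bbbk[\dn x],\qquad S_x=\Bbbk[\{x\}].
\end{displaymath}
We denote by $T_x$ the simple left module corresponding to $x$. Vector space
duality gives
\begin{equation}\label{eq2}
\Ext^i_{\Lambda^{\mathrm{op}}}(T_y,\Lambda e_{xx})\cong\Ext^i_\Lambda(I_x,S_y).
\end{equation}
So $\Ext^i_{\Lambda^{\mathrm{op}}}(T_y,\Lambda)\neq 0$ if and only if $P_y$ occurs
in the $i$-th term of the minimal projective resolution of some $I_x$.

\subsection{Mayer-Vietoris sequences}\label{s2.4}

For filters $U,U'$ and ideals $D,D'$, we have the standard exact sequences
\begin{gather}
0\to\Bbbk[U\cap U']\to\Bbbk[U]\oplus\Bbbk[U']\to\Bbbk[U\cup U']\to 0,\label{eq3}\\
0\to\Bbbk[D\cup D']\to\Bbbk[D]\oplus\Bbbk[D']\to\Bbbk[D\cap D']\to 0.\label{eq4}
\end{gather}
Given projective resolutions $Q_\bullet$, $Q'_\bullet$ and $Q''_\bullet$ of
$\Bbbk[U]$, $\Bbbk[U']$ and $\Bbbk[U\cap U']$, a mapping cone yields a projective
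resolution of $\Bbbk[U\cup U']$ with terms $Q_i\oplus Q'_i\oplus Q''_{i-1}$. The
sequence \eqref{eq4} produces injective coresolutions in the same way.

A (co)resolution is the direct sum of the minimal one and a split exact complex.
It is therefore minimal whenever no two consecutive terms have an indecomposable
summand in common.

\section{A poset which is diagonal on one side only}\label{s3}

\subsection{The poset $X$}\label{s3.1}

Let $X=\{1,2,\dots,15\}$, with the order shown in Figure~\ref{fig1}. Its least
element is $1$ and its greatest element is $15$. The upper covers and the
principal filters and ideals are listed in Table~\ref{tab1}.

\begin{figure}[ht]
\begin{tikzpicture}[xscale=1,yscale=1.05,
every node/.style={inner sep=2pt,font=\small}]
\node (n1) at (0,0) {$1$};
\node (n2) at (2,1) {$2$};
\node (n3) at (-2,1) {$3$};
\node (n4) at (0,1) {$4$};
\node (n5) at (0.6,2) {$5$};
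\node (n6) at (-3,2) {$6$};
\node (n7) at (3,2) {$7$};
\node (n8) at (-1.5,3.1) {$8$};
\node (n9) at (-3,3) {$9$};
\node (n10) at (3,3) {$10$};
\node (n11) at (0,4) {$11$};
\node (n12) at (2.2,4) {$12$};
\node (n13) at (-1.3,5) {$13$};
\node (n14) at (1.3,5) {$14$};
\node (n15) at (0,6) {$15$};
\foreach \a/\b in {1/2,1/3,1/4,2/5,2/7,3/5,3/6,4/7,4/8,5/9,5/11,5/12,6/8,6/9,
7/10,7/11,8/11,9/13,10/12,11/13,11/14,12/14,13/15,14/15}
\draw (n\a) -- (n\b);
\end{tikzpicture}
\caption{The Hasse diagram of $X$}\label{fig1}
\end{figure}

\begin{table}[ht]
\small
$\begin{array}{c||l|l|l}
x&\text{upper covers}&\up x&\dn x\\ \hline\hline
1&2,3,4&X&1\\
2&5,7&2,5,7,9,10,11,12,13,14,15&1,2\\
3&5,6&3,5,6,8,9,11,12,13,14,15&1,3\\
4&7,8&4,7,8,10,11,12,13,14,15&1,4\\
5&9,11,12&5,9,11,12,13,14,15&1,2,3,5\\
6&8,9&6,8,9,11,13,14,15&1,3,6\\
7&10,11&7,10,11,12,13,14,15&1,2,4,7\\
8&11&8,11,13,14,15&1,3,4,6,8\\
9&13&9,13,15&1,2,3,5,6,9\\
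10&12&10,12,14,15&1,2,4,7,10\\
11&13,14&11,13,14,15&1,\dots,8,11\\
12&14&12,14,15&1,2,3,4,5,7,10,12\\
13&15&13,15&1,\dots,9,11,13\\
14&15&14,15&1,\dots,8,10,11,12,14\\
15&&15&X
\end{array}$
\medskip
\caption{Principal filters and ideals in $X$}\label{tab1}
\end{table}

\begin{remark}\label{rem-lattice}
Let $Q$ be the subposet $\{2,3,4,6,9,10\}$ of $X$. The distributive lattice of
ideals of $Q$ has eighteen elements. The map $x\mapsto Q\cap\dn x$ identifies $X$
with the result of removing $\{3,4\}$, $\{2,3,4\}$ and $\{2,3,6\}$ from this
lattice. The last of these is the only lower cover of $Q\cap\dn 9$, and its
removal is what makes $T_9$ non-perfect. We will not use this description in the
proofs.
\end{remark}

\subsection{Resolutions of injective and projective modules}\label{s3.2}

\begin{proposition}\label{prop-tables}
\hspace{2mm}

\begin{enumerate}[$($i$)$]
\item\label{pt1} The minimal projective resolution of $I_x$ has $P_1$ in degree
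$0$. Its term in degree $i>0$ is the sum of the $P_y$, where $y$ runs through the
entries in row $x$ and column $i$ of the left half of Table~\ref{tab2}.
\item\label{pt2} The minimal injective coresolution of $P_x$ has $I_{15}$ in
degree $0$. Its term in degree $i>0$ is the sum of the $I_y$, where $y$ runs
through the entries in row $x$ and column $i$ of the right half of
Table~\ref{tab2}.
\end{enumerate}
There are no terms in degrees greater than $3$.
\end{proposition}

\begin{table}[ht]
\small
$\begin{array}{c||c|c|c}
x\backslash i&1&2&3\\ \hline\hline
15&&&\\ \hline
8&2&&\\
9&4&&\\
10&3&&\\
12&6&&\\
13&10&&\\
14&\mathbf{9}&&\\ \hline
4&2,3&5&\\
5&4,6&8&\\
6&2,4&7&\\
7&3,10&12&\\
11&\mathbf{9},10&15&\\ \hline
1&2,3,4&5,7,8&11\\
2&3,4&8,12&14\\
3&2,4,6&7,8,\mathbf{9}&13
\end{array}
\qquad\qquad
\begin{array}{c||c|c|c}
x\backslash i&1&2&3\\ \hline\hline
1&&&\\ \hline
2&8&&\\
3&10&&\\
4&9&&\\
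6&12&&\\
9&14&&\\
10&13&&\\ \hline
5&8,10&4&\\
7&8,9&6&\\
8&9,12&5&\\
12&10,13&7&\\
15&13,14&11&\\ \hline
11&8,9,12&6,4,5&1\\
13&9,14&5,6&3\\
14&12,13&5,7&2
\end{array}$
\medskip
\caption{Projective resolutions of the $I_x$ (left) and injective coresolutions
of the $P_x$ (right)}\label{tab2}
\end{table}

\begin{proof}
We start with Claim~\ref{pt1}. We have $I_{15}=\Bbbk[X]=P_1$. For $x\neq 15$,
there is an exact sequence
\begin{displaymath}
0\to\Bbbk[X\setminus\dn x]\to P_1\to I_x\to 0,
\end{displaymath}
so we need to resolve $\Bbbk[X\setminus\dn x]$. From Table~\ref{tab1} we read off
\begin{align*}
X\setminus\dn 8&=\up 2,& X\setminus\dn 9&=\up 4,& X\setminus\dn 10&=\up 3,\\
X\setminus\dn 12&=\up 6,& X\setminus\dn 13&=\up 10,& X\setminus\dn 14&=\up 9.
\end{align*}
This gives the six rows with one entry. The next five rows follow from
\eqref{eq3} and
\begin{align*}
X\setminus\dn 4&=\up 2\cup\up 3,&\up 2\cap\up 3&=\up 5,\\
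X\setminus\dn 5&=\up 4\cup\up 6,&\up 4\cap\up 6&=\up 8,\\
X\setminus\dn 6&=\up 2\cup\up 4,&\up 2\cap\up 4&=\up 7,\\
X\setminus\dn 7&=\up 3\cup\up 10,&\up 3\cap\up 10&=\up 12,\\
X\setminus\dn 11&=\up 9\cup\up 10,&\up 9\cap\up 10&=\up 15.
\end{align*}
For the last three rows, we have
\begin{align*}
X\setminus\dn 1&=(\up 2\cup\up 3)\cup\up 4,&
(\up 2\cup\up 3)\cap\up 4&=\up 7\cup\up 8,&\up 7\cap\up 8&=\up 11,\\
X\setminus\dn 2&=\up 3\cup\up 4,&
\up 3\cap\up 4&=\up 8\cup\up 12,&\up 8\cap\up 12&=\up 14,\\
X\setminus\dn 3&=(\up 2\cup\up 4)\cup\up 6,&
(\up 2\cup\up 4)\cap\up 6&=\up 8\cup\up 9,&\up 8\cap\up 9&=\up 13.
\end{align*}
In each line, the third identity gives a resolution of length one for the
intersection in the second identity. The filters in parentheses were resolved in
rows $4$ and $6$. One more application of \eqref{eq3} now gives resolutions with
the stated terms. No index is repeated within a row, so all these resolutions are
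minimal by Subsection~\ref{s2.4}.

For Claim~\ref{pt2}, we use $P_1=I_{15}$, the sequences \eqref{eq4} and
\begin{displaymath}
0\to P_x\to I_{15}\to\Bbbk[X\setminus\up x]\to 0.
\end{displaymath}
The six rows with one entry are obtained by taking complements in the first six
identities above. The next five rows follow from
\begin{align*}
X\setminus\up 5&=\dn 8\cup\dn 10,&\dn 8\cap\dn 10&=\dn 4,\\
X\setminus\up 7&=\dn 8\cup\dn 9,&\dn 8\cap\dn 9&=\dn 6,\\
X\setminus\up 8&=\dn 9\cup\dn 12,&\dn 9\cap\dn 12&=\dn 5,\\
X\setminus\up 12&=\dn 10\cup\dn 13,&\dn 10\cap\dn 13&=\dn 7,\\
X\setminus\up 15&=\dn 13\cup\dn 14,&\dn 13\cap\dn 14&=\dn 11.
\end{align*}
The last three rows follow from row $7$ and
\begin{align*}
X\setminus\up 11&=(\dn 8\cup\dn 9)\cup\dn 12,&
(\dn 8\cup\dn 9)\cap\dn 12&=\dn 4\cup\dn 5,&\dn 4\cap\dn 5&=\dn 1,\\
X\setminus\up 13&=\dn 9\cup\dn 14,&
\dn 9\cap\dn 14&=\dn 5\cup\dn 6,&\dn 5\cap\dn 6&=\dn 3,\\
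X\setminus\up 14&=\dn 12\cup\dn 13,&
\dn 12\cap\dn 13&=\dn 5\cup\dn 7,&\dn 5\cap\dn 7&=\dn 2.
\end{align*}
Minimality holds for the same reason as before.
\end{proof}

\subsection{$X$ is right diagonal}\label{s3.3}

\begin{theorem}\label{thm-right}
The algebra $\Bbbk X$ is right diagonal and has global dimension three.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-tables}\ref{pt1}, the projective dimensions of the
indecomposable injective modules are as follows:
\begin{equation}\label{eq5}
\begin{array}{c||c|c|c|c}
x&15&8,9,10,12,13,14&4,5,6,7,11&1,2,3\\ \hline
\pd(I_x)&0&1&2&3
\end{array}
\end{equation}
By Proposition~\ref{prop-tables}\ref{pt2}, the term $E^0$ is a sum of copies of
$I_{15}$. For $i=1,2,3$, the indecomposable summands of $E^i$ are indexed by the
entries in column $i$ of the right half of Table~\ref{tab2}. These entries are
exactly the $x$ for which \eqref{eq5} gives $\pd(I_x)=i$. So $\Bbbk X$ is right
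diagonal. Its global dimension is finite and hence equals the largest value in
\eqref{eq5}.
\end{proof}

\subsection{$X$ is not left diagonal}\label{s3.4}

\begin{theorem}\label{thm-left}
We have $\gr(T_9)=1$ and $\pd(T_9)=2$, while $T_y$ is perfect for all $y\neq 9$.
In particular, $\Bbbk X$ is not left diagonal.
\end{theorem}

\begin{proof}
By \eqref{eq2} and Proposition~\ref{prop-tables}\ref{pt1}, the degrees $i$ in
which $\Ext^i(T_y,\Bbbk X)\neq 0$ are as follows:
\begin{equation}\label{eq6}
\begin{array}{c||c|c|c|c|c}
y&1&2,3,4,6,10&9&5,7,8,12,15&11,13,14\\ \hline
i&0&1&1\text{ and }2&2&3
\end{array}
\end{equation}
This proves the first statement. The second one follows from
Lemma~\ref{lem-def}, applied to the opposite algebra.
\end{proof}

\section{The grades in which symmetry can fail}\label{s4}

\subsection{An upper bound}\label{s4.1}

\begin{proposition}\label{prop-bound}
Let $\Lambda$ be a right diagonal finite dimensional algebra of global dimension
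$d$, and let $T$ be a simple left module of grade $g<d$. Then $\pd(T)\leq d-1$.
\end{proposition}

\begin{proof}
By \ref{F2}, the module $T$ embeds into $M=\Ext^g_\Lambda(S,\Lambda)$, for some
simple right module $S$ of grade $g$. Since $S$ is perfect, applying
$\Hom_\Lambda(-,\Lambda)$ to its minimal projective resolution produces a
projective resolution of $M$ of length $g$. In the exact sequence
\begin{displaymath}
\Ext^d_{\Lambda^{\mathrm{op}}}(M,\Lambda)\to
\Ext^d_{\Lambda^{\mathrm{op}}}(T,\Lambda)\to
\Ext^{d+1}_{\Lambda^{\mathrm{op}}}(M/T,\Lambda),
\end{displaymath}
both outer terms vanish. The claim follows.
\end{proof}

\begin{corollary}\label{cor-range}
Let $Y$ be a right diagonal poset of global dimension $d$, and let $T$ be a
non-perfect simple left $\Bbbk Y$-module. Then
\begin{displaymath}
1\leq\gr(T)<\pd(T)\leq d-1.
\end{displaymath}
\end{corollary}

\begin{proof}
We have $\gr(T)<\pd(T)\leq d$, so the last inequality follows from
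Proposition~\ref{prop-bound}. A simple left module of grade zero embeds into some
$(\Bbbk Y)e_{xx}$. The socle of the latter is a sum of modules $T_y$ with $y$
minimal in $Y$. These are projective and hence perfect.
\end{proof}

\subsection{Products}\label{s4.2}

\begin{lemma}\label{lem-product}
If the posets $Y$ and $Y'$ are right diagonal, then so is $Y\times Y'$. The global
dimension of $Y\times Y'$ is the sum of those of $Y$ and $Y'$, and
\begin{align*}
\gr(T_{(y,y')})&=\gr(T_y)+\gr(T_{y'}),\\
\pd(T_{(y,y')})&=\pd(T_y)+\pd(T_{y'}).
\end{align*}
\end{lemma}

\begin{proof}
We have $\Bbbk(Y\times Y')=\Bbbk Y\otimes\Bbbk Y'$. On either side, the simple
and the indecomposable injective modules over this algebra are the tensor
products of the corresponding modules over the two factors. For modules $M$ and
$M'$ over the factors, the K\"unneth formula gives an isomorphism of graded
spaces
\begin{displaymath}
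\Ext^\bullet(M\otimes M',\Bbbk Y\otimes\Bbbk Y')\cong
\Ext^\bullet(M,\Bbbk Y)\otimes\Ext^\bullet(M',\Bbbk Y').
\end{displaymath}
So both the grade and the projective dimension are additive, and all claims
follow from Lemma~\ref{lem-def}.
\end{proof}

\begin{theorem}\label{thm-products}
\hspace{2mm}

\begin{enumerate}[$($i$)$]
\item\label{tp1} For $1\leq g\leq d-2$, there is a right diagonal poset of global
dimension $d$ with a simple left module of grade $g$ and projective dimension
$g+1$.
\item\label{tp2} For $n\geq 1$, the poset $X^n$ is right diagonal and has a simple
left module of grade $n$ and projective dimension $2n$. Exactly $14^n$ of its
$15^n$ simple left modules are perfect.
\end{enumerate}
\end{theorem}

\begin{proof}
The chain $C=\{0<1\}$ is right diagonal of global dimension one. Its simple left
modules $T_0$ and $T_1$ are perfect, of grades $0$ and $1$. For Claim~\ref{tp1},
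take $X\times C^{d-3}$ and the element $(9,c)$, where $c$ has exactly $g-1$
coordinates equal to $1$. Then apply Theorems~\ref{thm-right} and~\ref{thm-left}
and Lemma~\ref{lem-product}.

By the same results, if $y\in X^n$ has exactly $m$ coordinates equal to $9$, then
$\pd(T_y)-\gr(T_y)=m$. Moreover, $T_{(9,\dots,9)}$ has grade $n$. This proves
Claim~\ref{tp2}.
\end{proof}

\section{The obstruction in global dimension three}\label{s5}

\subsection{Counting covers}\label{s5.1}

Let $Y$ be a right diagonal poset of global dimension three, with a least and a
greatest element. For $x\in Y$, let $u(x)$ and $l(x)$ be the numbers of upper and
lower covers of $x$. Set
\begin{displaymath}
Y_i=\{x\in Y:\gr(S_x)=i\},\qquad Y^i=\{y\in Y:\gr(T_y)=i\},
\end{displaymath}
and define
\begin{displaymath}
\delta(Y)=\sum_{x\in Y_2}u(x)-\sum_{y\in Y^2}l(y).
\end{displaymath}

\begin{theorem}\label{thm-count}
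We have $\displaystyle\delta(Y)=\sum_{y\in Y^1}(l(y)-1)\geq 0$. The poset $Y$ is
left diagonal if and only if $\delta(Y)=0$.
\end{theorem}

\begin{proof}
Put $\Lambda=\Bbbk Y$. Let $\beta_i(x)$ be the number of indecomposable summands
in the $i$-th term of the minimal projective resolution of $S_x$. Then
$\beta_0(x)=1$ and $\beta_1(x)=u(x)$. Each $P_z$ is one-dimensional at the
greatest element of $Y$. Hence, unless $x$ is the greatest element,
\begin{equation}\label{eq7}
1-u(x)+\beta_2(x)-\beta_3(x)=0.
\end{equation}
In particular, $\pd(S_x)=1$ forces $u(x)=1$. Conversely, if $u(x)=1$, then the
radical of $P_x$ is projective, so $\pd(S_x)=1$. Dually, $\pd(T_y)=1$ if and only
if $l(y)=1$.

We compare the two sides of $\sum_x u(x)=\sum_y l(y)$ grade by grade. Simple
modules of grade zero are projective on both sides, so $Y_0$ and $Y^0$ contribute
nothing. All $S_x$ are perfect, so $Y_1$ contributes $|Y_1|$, which equals $|Y^1|$
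by \ref{F2}.

Let $x\in Y_3$. We claim that $M=\Ext^3_\Lambda(S_x,\Lambda)$ is simple. Let $N$
be a submodule of $M$. By \ref{F1}, the groups $\Ext^i(M,\Lambda)$ and
$\Ext^i(N,\Lambda)$ vanish for $i<3$. The long exact sequence shows that the same
holds for $M/N$ and that
\begin{displaymath}
0\to\Ext^3(M/N,\Lambda)\to\Ext^3(M,\Lambda)\to\Ext^3(N,\Lambda)\to 0
\end{displaymath}
is exact. The middle term is $S_x$, because $S_x$ is perfect. So one of the outer
terms vanishes, which means that $N=M$ or $N=0$.

Thus $M=\sigma(S_x)=T_y$, for some $y\in Y^3$, and the minimal projective
resolution of $T_y$ is dual to that of $S_x$. This gives $\beta_3(x)=1$ and
$l(y)=\beta_2(x)$. By \eqref{eq7}, we get $l(y)=u(x)$. By \ref{F2}, the sets $Y_3$
and $Y^3$ therefore contribute equally, and we are left with
\begin{displaymath}
|Y^1|+\sum_{x\in Y_2}u(x)=\sum_{y\in Y^1}l(y)+\sum_{y\in Y^2}l(y).
\end{displaymath}
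This is the required formula.

For $y\in Y^1$, we have $l(y)\geq 1$, with equality if and only if $T_y$ is
perfect. All other $T_y$ are perfect by Corollary~\ref{cor-range}. The last claim
now follows from Subsection~\ref{s2.2}.
\end{proof}

\begin{corollary}\label{cor-two}
If every element of $Y_2$ has exactly two upper covers, then $Y$ is left diagonal.
\end{corollary}

\begin{proof}
For $y\in Y^2$, we have $\pd(T_y)\geq 2$ and hence $l(y)\geq 2$. As
$|Y_2|=|Y^2|$, the assumption gives $\delta(Y)\leq 0$. Now apply
Theorem~\ref{thm-count}.
\end{proof}

\subsection{The example $X$}\label{s5.2}

By \eqref{eq5} and \eqref{eq6}, we have $X_2=\{4,5,6,7,11\}$ and
$X^2=\{5,7,8,12,15\}$. Each element of $X^2$ has two lower covers. Each element of
$X_2$ has two upper covers, except for $5$, which has three. So $\delta(X)=1$. The
extra upper cover of $5$ is balanced by the extra lower cover of $9$.

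\section{A tiled order which is diagonal on one side only}\label{s6}

\subsection{The order $\Gamma$}\label{s6.1}

We use the classical way of attaching an order to a poset. Let $R=\Bbbk[[t]]$ and
$K=\Bbbk((t))$, and set
\begin{displaymath}
\Gamma=\{(a_{xy})\in\mathrm{Mat}_{15}(R)\,:\,a_{xy}\in tR\text{ unless }x\leq y
\text{ in }X\}.
\end{displaymath}
This is the preimage of $\Bbbk X$ under reduction modulo $t$. It is an $R$-order
in $\mathrm{Mat}_{15}(K)$ and hence a semiperfect prime noetherian ring.

Let $V=K^{15}$ be the right module of row vectors. It is indecomposable, flat and
injective, being the simple module over the localization $\mathrm{Mat}_{15}(K)$ of
$\Gamma$. For a filter $U$ and an ideal $D$ in $X$, define the $\Gamma$-modules
\begin{displaymath}
L(U)=\{v\in R^{15}:v_y\in tR\text{ for }y\notin U\},\qquad
E(D)=V/L(X\setminus D).
\end{displaymath}
The modules $L(\up x)=e_{xx}\Gamma$ are the indecomposable projectives. The
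pairing between rows and columns identifies $E(\dn x)$ with
$\Hom_R(\Gamma e_{xx},K/tR)$, which is the injective envelope of $S_x$. Note also
that $L(\varnothing)=tL(X)$, whence
\begin{equation}\label{eq8}
L(\varnothing)\cong L(\up 1)\qquad\text{and}\qquad E(\varnothing)\cong E(\dn 15).
\end{equation}

We have $L(U\cup U')=L(U)+L(U')$ and $L(U\cap U')=L(U)\cap L(U')$. Therefore the
sequences \eqref{eq3} and \eqref{eq4} remain exact if $\Bbbk[U]$ is replaced by
$L(U)$ and $\Bbbk[D]$ by $E(D)$. The minimality criterion of
Subsection~\ref{s2.4} also remains valid, since all the indecomposable modules
involved have local endomorphism rings.

\subsection{$\Gamma$ is right diagonal and not left diagonal}\label{s6.2}

\begin{theorem}\label{thm-order}
The ring $\Gamma$ has global dimension three. It is right diagonal and not left
diagonal.
\end{theorem}

\begin{proof}
First we show, by induction on $|U|$, that each $L(U)$ has finite projective
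dimension. For $U=\varnothing$, this follows from \eqref{eq8}. Otherwise, choose a
minimal element $a\in U$ and apply the analogue of \eqref{eq3} to
$U=\up a\cup(U\setminus\{a\})$. The radical of $L(\up x)$ is
$L(\up x\setminus\{x\})$, so all simple $\Gamma$-modules have finite projective
dimension. As $\Gamma$ is a finite algebra over the local ring $R$, its global
dimension is finite.

Next we compute the flat dimension of $E(\dn x)$, using
\begin{equation}\label{eq9}
0\to L(X\setminus\dn x)\to V\to E(\dn x)\to 0.
\end{equation}
For $x\neq 15$, the identities in the proof of
Proposition~\ref{prop-tables}\ref{pt1} give a minimal projective resolution of
$L(X\setminus\dn x)$ of length $\pd(I_x)-1$. For $x=15$, this module is projective
by \eqref{eq8}. The module $V$ is flat, while $E(\dn x)$ is $R$-torsion and hence
is not flat. It follows from \eqref{eq9} that
\begin{equation}\label{eq10}
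\fd E(\dn x)=\pd(I_x)\quad\text{for }x\neq 15,\qquad \fd E(\dn 15)=1.
\end{equation}

Finally, consider the sequences
\begin{displaymath}
0\to L(\up x)\to V\to E(X\setminus\up x)\to 0.
\end{displaymath}
For $x\neq 1$, the identities in the proof of
Proposition~\ref{prop-tables}\ref{pt2} extend this to a minimal injective
coresolution. Its term in degree $i>0$ is the sum of the $E(\dn y)$, for $y$ in
row $x$ and column $i$ of the right half of Table~\ref{tab2}. For $x=1$, the
coresolution has length one and ends with $E(\dn 15)$, by \eqref{eq8}. Comparing
with \eqref{eq5} and \eqref{eq10}, we see that every indecomposable summand in
degree $i$ has flat dimension $i$. So $\Gamma$ is right diagonal. Its injective
dimension is three, and hence so is its global dimension.

Transposition identifies $\Gamma^{\mathrm{op}}$ with the order attached to
$X^{\mathrm{op}}$. By the previous paragraph, applied to $X^{\mathrm{op}}$, the
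minimal injective coresolutions of the left modules $\Gamma e_{xx}$, for
$x\neq 15$, are described by the left half of Table~\ref{tab2}. The injective
envelope of $T_9$ occurs there in degree one and also in degree two. Therefore
$\Gamma$ is not left diagonal.
\end{proof}

\section{Two remaining problems}\label{s7}

We do not claim that $X$ is the smallest possible example.

\begin{problem}\label{prob-min}
Determine the least number of elements in a right diagonal poset which is not
left diagonal.
\end{problem}

In the examples of Subsection~\ref{s4.2}, we always have $\pd(T)\leq 2\gr(T)$.
Corollary~\ref{cor-range} imposes no restriction of this kind.

\begin{problem}\label{prob-triples}
For which $1\leq g<p<d$ is there a right diagonal poset of global dimension $d$
with a simple left module of grade $g$ and projective dimension $p$?
\end{problem}

By Lemma~\ref{lem-product}, all such triples would occur if the triples
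$(1,p,p+1)$ did. Theorem~\ref{thmB} provides the first of these.

\end{document}
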